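\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\norm}[2]{\|#1\,|\,#2\|}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\tp}{{\tilde p(\cdot)}}
\newcommand{\Lp}{L_\p(\Rn)}
\newcommand{\PP}{\mathcal{P}(\Rn)}

\title[Interpolation of variable Lorentz spaces]{A short proof of the interpolation theorem for Lorentz spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the identity
$(L_{\p,q_0(\cdot)}(\Rn),L_\infty(\Rn))_{\theta,q}=L_{\p/(1-\theta),q}(\Rn)$
of Kempka and Vyb\'\i ral. The two quasi-norms are given by weighted areas of two plane sets, and each set is covered by dilates of the other. The proof uses only the definitions and also applies to unbounded exponents. We add a short example in which Marcinkiewicz interpolation fails between $\Lp$ and $L_\infty(\Rn)$.
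\end{abstract}
\maketitle

\section{Introduction}

Real interpolation between $L_p(\Rn)$ and $L_\infty(\Rn)$ produces the Lorentz spaces. The usual proof expresses the $K$-functional through the non-increasing rearrangement and then applies Hardy's inequality, see \cite[Chapter 5]{BL}.

The Lebesgue spaces $\Lp$ with a variable exponent are in general not rearrangement invariant. Kempka and Vyb\'\i ral \cite{KV} therefore defined Lorentz spaces $L_{\p,\q}(\Rn)$ by means of level sets. Their main theorem on these spaces, \cite[Theorem 8]{KV}, states that
\begin{equation}\label{eq:main}
(L_{\p,q_0(\cdot)}(\Rn),L_\infty(\Rn))_{\theta,q}=L_{\tp,q}(\Rn),\qquad \frac1\tp=\frac{1-\theta}{\p},
\end{equation}
if $\p$ is bounded. They ask in \cite[Remark 4]{KV} whether boundedness is needed. Their proof introduces a generalized inverse function for each of the two embeddings and discretizes both quasi-norms. It ends with a double series, which is estimated separately for $(1-\theta)q\le1$ and $(1-\theta)q>1$.

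Our aim is to prove \eqref{eq:main} without any of these steps. To a function $f$ we attach two subsets of the quadrant $(0,\infty)^2$,
$$
A=\bigl\{(\lambda,t):t<\norm{\chi_{\{|f|>\lambda\}}}{\Lp}\bigr\}
\quad\text{and}\quad
B=\bigl\{(\lambda,t):\lambda t<K(f,t)\bigr\}.
$$
Their areas, taken with one and the same power weight, give the two quasi-norms in \eqref{eq:main}. The set $B$ contains a dilate of $A$, and it is covered by dilates of $A$ whose areas decay geometrically. This proves \eqref{eq:main}. The argument does not use the triangle inequality in $\Lp$, or any continuity property of its quasi-norm. Exponents below one and unbounded or infinite exponents therefore need no separate treatment.

Section 2 contains the definitions, and Section 3 derives two estimates from them. The interpolation theorem is proved in Section 4. In Section 5 we shorten the counterexample of \cite{KV} to Marcinkiewicz interpolation and move one of its endpoints to $L_\infty(\Rn)$. Section 6 names two questions which our method does not reach. None of the proofs relies on a result of \cite{KV}.

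We close the introduction with the nearest related work. For $q=\infty$, bounded $\p$ and the couple $(\Lp,L_\infty(\Rn))$, a direct proof was given by Almeida, Harjulehto, H\"ast\"o and Lukkari \cite[Section 5]{AHHL}. The case $q=\infty$ was extended to ball quasi-Banach function spaces in \cite[Theorem 4.1]{WYYZ} and \cite[Section 6]{SYY}. For general $q$, the recent paper \cite{U} on adapted sequences follows the scheme of \cite{KV}, with the inverse function and the two cases. Two general theories are also close: the interpolation of Lorentz spaces over capacities \cite{CMS}, of which $E\mapsto\norm{\chi_E}{\Lp}$ is an example, and the approximation spaces of Peetre and Sparr \cite{PS}, \cite[Chapter 7]{BL}. We expect that the unbounded case could be deduced from either of them as well. What we offer as new is the covering argument. The origin of its ingredients is discussed in Remark \ref{rem:credit}.

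\section{Definitions}

We fix the notation, which follows \cite{KV}. All functions on $\Rn$ are measurable. The quasi-norm of a function outside the corresponding space is $\infty$.

\subsection{Lebesgue spaces with variable exponents}
Let $\PP$ be the set of all $p:\Rn\to(0,\infty]$ whose essential infimum $p^-$ is positive. Put $\varphi_p(s)=s^p$ for $p<\infty$, and let $\varphi_\infty(s)$ be $0$ for $s\le1$ and $\infty$ for $s>1$. For $p\in\PP$, the modular and the quasi-norm of $\Lp$ are
$$
\varrho_\p(f)=\int_\Rn\varphi_{p(x)}(|f(x)|)\,dx,\qquad
\norm{f}{\Lp}=\inf\{\mu>0:\varrho_\p(f/\mu)\le1\},
$$
cf. \cite{DHHR}. Both are monotone in $|f|$. If $0<\theta<1$ and $\tilde p=p/(1-\theta)$, then $\varphi_{\tilde p}(s^{1-\theta})=\varphi_p(s)$, also where $p=\infty$. Hence every measurable set $E$ satisfies
\begin{equation}\label{eq:chi}
\norm{\chi_E}{L_\tp(\Rn)}=\norm{\chi_E}{\Lp}^{1-\theta}.
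\end{equation}

\subsection{Lorentz spaces with variable exponents}
The place of the distribution function is taken by the non-increasing function
$$
h_f(s)=\norm{\chi_{\{|f|>s\}}}{\Lp}\in[0,\infty],\qquad s>0.
$$

\begin{dfn}\label{dfn:const}
For $p\in\PP$ and $0<q\le\infty$, the space $L_{\p,q}(\Rn)$ is given by the quasi-norm
$$
\norm{f}{L_{\p,q}(\Rn)}=\Bigl(\int_0^\infty\bigl(s\,h_f(s)\bigr)^q\,\frac{ds}{s}\Bigr)^{1/q},
$$
which is read as $\sup_{s>0}s\,h_f(s)$ if $q=\infty$.
\end{dfn}

A variable second index is introduced through the mixed modular of Almeida and H\"ast\"o \cite{AH}.

\begin{dfn}\label{dfn:var}
For $p,q\in\PP$, put $m(u)=\inf\{\tau>0:\varrho_\p(u/\tau^{1/\q})\le1\}$, where $\tau^{1/\infty}=1$. The space $L_{\p,\q}(\Rn)$ is given by the quasi-norm
\begin{equation}\label{eq:var}
\norm{f}{L_{\p,\q}(\Rn)}=\inf\Bigl\{\mu>0:\sum_{k\in\Z}m\bigl(2^k\chi_{\{|f|>2^k\mu\}}\bigr)\le1\Bigr\}.
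\end{equation}
\end{dfn}

\section{Basic properties}

We need two facts about the endpoint space. It satisfies Chebyshev's inequality, and it contains every $g$ for which $h_g$ is bounded and decays like $s^{-1-\theta}$.

\begin{lem}\label{lem}
Let $p,q_0\in\PP$, $0<\theta<1$ and $X=L_{\p,q_0(\cdot)}(\Rn)$. There is $c>0$ such that the following holds for all functions $g$ and all $\lambda,t>0$.
\begin{itemize}
\item[(i)] $s\,h_g(s)\le2\norm{g}{X}$ for all $s>0$.
\item[(ii)] If $h_g(s)\le t\min(1,\lambda/s)^{1+\theta}$ for all $s>0$, then $\norm{g}{X}\le c\lambda t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r=\min(1,p^-,q_0^-)$. Given $\mu>0$, we write
$$
u_k=2^k\chi_{\{|g|>2^k\mu\}}\quad\text{and}\quad a_k=\norm{u_k}{\Lp}=2^kh_g(2^k\mu).
$$

(i) Let $\mu$ satisfy $\sum_km(u_k)\le1$. For every $\tau>1$ we have $\varrho_\p(u_k/\tau^{1/r})\le\varrho_\p(u_k/\tau^{1/q_0(\cdot)})\le1$, and so $a_k\le1$. If $2^k\mu\le s<2^{k+1}\mu$, then $s\,h_g(s)\le2\mu a_k\le2\mu$. Now take the infimum over $\mu$.

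(ii) Define $c$ by $c^r=2/(1-2^{-\theta r})$ and take $\mu=c\lambda t$. The hypothesis implies $s\,h_g(s)\le\lambda t\min(s/\lambda,\lambda/s)^\theta$. At $s=2^k\mu$ this reads
$$
a_k\le c^{-1}\min\bigl(2^kct,(2^kct)^{-1}\bigr)^\theta.
$$
Thus $a_k<1$, and summing two geometric series gives $\sum_ka_k^r\le1$. For $a_k^r<\tau<1$ we have $\varrho_\p(u_k/\tau^{1/q_0(\cdot)})\le\varrho_\p(u_k/\tau^{1/r})\le1$, and so $m(u_k)\le a_k^r$. Hence $\sum_km(u_k)\le1$, and $\norm{g}{X}\le\mu$ by \eqref{eq:var}.
\end{proof}

\begin{rem}\label{rem:other}
The lemma also holds for $X=L_{\p,q_0}(\Rn)$ from Definition \ref{dfn:const} and for $X=\Lp$. In the first case, (i) follows from the monotonicity of $h_g$ and $q_0^{1/q_0}<2$, and (ii) follows by integration. In the second case, (i) follows from $s\chi_{\{|g|>s\}}\le|g|$. For (ii), keep the notation of the proof. As $r\le p^-$, we have $\varrho_\p(u_k)\le\tau\varrho_\p(u_k/\tau^{1/r})\le\tau$ whenever $a_k^r<\tau<1$. Since $|g|/(2\mu)\le u_k$ on $\{2^k\mu<|g|\le2^{k+1}\mu\}$, we get $\varrho_\p(g/(2\mu))\le\sum_ka_k^r\le1$.
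\end{rem}

\section{Interpolation}

Let $X$ be one of the spaces above. The $K$-functional of the couple $(X,L_\infty(\Rn))$ is
$$
K(f,t)=\inf\bigl\{\norm{g}{X}+t\norm{f-g}{L_\infty(\Rn)}:g\in X\bigr\},\qquad t>0.
$$
It is identically $\infty$ if $f\notin X+L_\infty(\Rn)$. For $0<\theta<1$ and $0<q\le\infty$, the space $(X,L_\infty(\Rn))_{\theta,q}$ is given by the quasi-norm
$$
\|f\|_{\theta,q}=\Bigl(\int_0^\infty\bigl(t^{-\theta}K(f,t)\bigr)^q\,\frac{dt}{t}\Bigr)^{1/q},
$$
again with a supremum if $q=\infty$.

\begin{thm}\label{thm:main}
For all $p,q_0\in\PP$, $0<\theta<1$ and $0<q\le\infty$, and with $\tp=\p/(1-\theta)$, we have
$$
(L_{\p,q_0(\cdot)}(\Rn),L_\infty(\Rn))_{\theta,q}=L_{\tp,q}(\Rn).
$$
The quasi-norms are equivalent, with constants depending only on $\theta$, $q$, $p^-$ and $q_0^-$.
\end{thm}

\begin{proof}
Let $X=L_{\p,q_0(\cdot)}(\Rn)$. For a Borel set $S\subset(0,\infty)^2$ we put
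$$
[S]=\Bigl(\iint_S\bigl(\lambda t^{1-\theta}\bigr)^q\,\frac{d\lambda}{\lambda}\frac{dt}{t}\Bigr)^{1/q}.
$$
For $q=\infty$ this means $[S]=\sup_S\lambda t^{1-\theta}$, with $[\emptyset]=0$. The dilations $D_{\alpha,\beta}(\lambda,t)=(\alpha\lambda,\beta t)$ satisfy
\begin{equation}\label{eq:scale}
[D_{\alpha,\beta}S]=\alpha\beta^{1-\theta}[S].
\end{equation}

Fix $f$ and consider
$$
A=\{(\lambda,t):t<h_f(\lambda)\},\qquad B=\{(\lambda,t):\lambda<K(f,t)/t\}.
$$
These are Borel sets, because $h_f$ and $K(f,\cdot)$ are monotone. On $A$ we integrate first in $t$ and use \eqref{eq:chi}. On $B$ we integrate first in $\lambda$. This gives
$$
[A]=\bigl((1-\theta)q\bigr)^{-1/q}\,\norm{f}{L_{\tp,q}(\Rn)},\qquad [B]=q^{-1/q}\,\|f\|_{\theta,q},
$$
where both factors are $1$ if $q=\infty$. With $c$ from Lemma \ref{lem} and $C=4c+1$, we claim that
\begin{equation}\label{eq:cover}
D_{1/5,\,1}A\ \subset\ B\ \subset\ \bigcup_{j=0}^\infty D_{C2^{-j},\,2^{(1+\theta)j}}A.
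\end{equation}
Since $-1+(1+\theta)(1-\theta)=-\theta^2$, it follows from \eqref{eq:scale} and \eqref{eq:cover} that
$$
\tfrac15[A]\le[B]\le C\,\norm{(2^{-\theta^2j})_{j\ge0}}{\ell_q}\,[A],
$$
which is the theorem. It remains to check the two inclusions.

\emph{Step 1.} Suppose that $(\lambda/5,t)\notin B$. Then there is $g$ with
$$
\norm{g}{X}+t\norm{f-g}{L_\infty(\Rn)}\le\lambda t/4.
$$
In particular, $|g|>\lambda/2$ almost everywhere on $\{|f|>\lambda\}$. By Lemma \ref{lem}(i),
$$
h_f(\lambda)\le h_g(\lambda/2)\le4\norm{g}{X}/\lambda\le t.
$$
Hence $(\lambda,t)\notin A$, which proves the first inclusion.

\emph{Step 2.} Suppose that $(C\lambda,t)$ lies outside the union in \eqref{eq:cover}. This means that
$$
h_f(2^j\lambda)\le2^{-(1+\theta)j}\,t\qquad\text{for all }j\ge0.
$$
Let $g=f\chi_{\{|f|>\lambda\}}$. Since $h_f$ is non-increasing and $2^{1+\theta}\le4$, we obtain
$$
h_g(s)=h_f(\max(s,\lambda))\le4t\min(1,\lambda/s)^{1+\theta},\qquad s>0.
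$$
Lemma \ref{lem}(ii) and $|f-g|\le\lambda$ give $K(f,t)\le4c\lambda t+\lambda t=C\lambda t$. Hence $(C\lambda,t)\notin B$, which proves the second inclusion.
\end{proof}

\begin{rem}
The exponent $\p$ in Theorem \ref{thm:main} may be unbounded, or infinite on a set of positive measure. This answers the question in \cite[Remark 4(i)]{KV}. Moreover, $X$ enters the proof only through Lemma \ref{lem}. By Remark \ref{rem:other}, we have therefore also proved
$$
(\Lp,L_\infty(\Rn))_{\theta,q}=(L_{\p,q_0}(\Rn),L_\infty(\Rn))_{\theta,q}=L_{\tp,q}(\Rn)
$$
for all $p\in\PP$ and $0<q_0\le\infty$, without having to identify $L_{\p,\p}(\Rn)$ with $\Lp$.
\end{rem}

\begin{rem}\label{rem:credit}
The estimate in Step 1 and the truncation in Step 2 are standard, and versions of both occur in \cite{KV} and \cite{AHHL}. For $X=\Lp$, Lemma \ref{lem}(ii) is essentially the computation in \cite[Section 5]{AHHL}. Reading an interpolation quasi-norm in the variable $\lambda$ instead of $t$ is the idea behind the $E$-functional of \cite{PS}. The spare power $\theta$ in the exponent $1+\theta$ plays the role of the $\varepsilon$ in the H\"older step of \cite{KV}.

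The saving comes from the treatment of the levels $2^j\lambda$. In \cite{KV} they are added up to the series $\sum_j2^jh_f(2^j\lambda)$, which must be inverted as a function of $\lambda$ and later raised to the power $(1-\theta)q$. In Step 2 we only ask whether some level is too large. This leads to a union of sets, and subadditivity of area replaces the Hardy-type inequality for all $q$ at once.
\end{rem}

\section{Marcinkiewicz interpolation}

An operator $T$ is of weak type $(\p,\p)$ if it is bounded from $\Lp$ to $L_{\p,\infty}(\Rn)$. Diening, H\"ast\"o and Nekvinda \cite[Question 2.8]{DHN} asked whether a sublinear operator of weak type for two variable exponents is bounded on the intermediate Lebesgue spaces. Kempka and Vyb\'\i ral \cite[Section 5]{KV} showed that it need not be. Following Hunt, they take an off-diagonal Hardy operator, and they let it act between two sets on which the exponents have different values.

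We keep their idea but use a mean value as the operator. The example then needs neither rearrangements nor asymptotics of integrals. Its second endpoint is $L_\infty(\Rn)$, as in Theorem \ref{thm:main}. Let $Q=(0,1)^n$ and $z=(2,0,\dots,0)$.

\begin{thm}\label{thm:counter}
Let $p\in\PP$ be equal to $2$ on $Q$ and to $1$ on $Q+z$. There is a positive linear operator $T$ which is of weak type $(\p,\p)$ and bounded on $L_\infty(\Rn)$, but is not bounded on $L_\tp(\Rn)$, $\tp=\p/(1-\theta)$, for any $0<\theta<1$.
\end{thm}

\begin{proof}
For $f$ integrable on $Q$ and $x\in Q$, let $Tf(x+z)$ be the mean value of $f$ over $(0,x_1^2)\times(0,1)^{n-1}$. Put $Tf=0$ outside $Q+z$. Clearly, $T$ is bounded on $L_\infty(\Rn)$. The Cauchy--Schwarz inequality gives
$$
|Tf(x+z)|\le x_1^{-1}\norm{f}{L_2(Q)}\le x_1^{-1}\norm{f}{\Lp}.
$$
As $p=1$ on $Q+z$, it follows that $s\,h_{Tf}(s)=s\,|\{|Tf|>s\}|\le\norm{f}{\Lp}$. This is the weak-type estimate.

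The function $w(y)=\sqrt y\,(2-\ln y)$ increases on $(0,1)$. Therefore $f(x)=w(x_1)^{\theta-1}\chi_Q(x)$ satisfies $Tf(x+z)\ge w(x_1^2)^{\theta-1}$ for $x\in Q$. We get
$$
\varrho_\tp(f)=\int_0^1\frac{dy}{y(2-\ln y)^2}=\frac12,\qquad
\int_{Q+z}|Tf|^{\frac1{1-\theta}}\,dx\ge\int_0^1\frac{dy}{2y(1-\ln y)}=\infty.
$$
Thus $f$ belongs to $L_\tp(\Rn)$ and $Tf$ does not.
\end{proof}

The two cubes are at a positive distance, so $\p$ may be chosen smooth and constant outside a compact set.

\section{Open problems}

Two problems from \cite[Section 6]{KV} are not reached by our argument. The first is to describe $(L_{p_0(\cdot)}(\Rn),L_{p_1(\cdot)}(\Rn))_{\theta,q}$ for two general exponents. We truncate $f$ at a constant height, which suits the endpoint $L_\infty(\Rn)$. For a general couple one expects the height to depend on $x$.

The second is to find conditions on an operator under which Marcinkiewicz interpolation holds for variable exponents. Theorem \ref{thm:counter} shows that linearity, positivity and boundedness on $L_\infty(\Rn)$ together are not enough, even for a smooth exponent.

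\begin{thebibliography}{99}

\bibitem{AHHL} A. Almeida, P. Harjulehto, P. H\"ast\"o and T. Lukkari, \emph{Riesz and Wolff potentials and elliptic equations in variable exponent weak Lebesgue spaces}, Ann. Mat. Pura Appl. 194 (2015), 405--424; arXiv:1211.1495.

\bibitem{AH} A. Almeida and P. H\"ast\"o, \emph{Besov spaces with variable smoothness and integrability}, J. Funct. Anal. 258 (2010), 1628--1655.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{CMS} J. Cerd\`a, J. Mart\'\i n and P. Silvestre, \emph{Capacitary function spaces}, Collect. Math. 62 (2011), 95--118.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, Heidelberg, 2011.

\bibitem{DHN} L. Diening, P. H\"ast\"o and A. Nekvinda, \emph{Open problems in variable exponent Lebesgue and Sobolev spaces}, FSDONA 2004 Proceedings, Milovy, Czech Republic, 38--58.

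\bibitem{KV} H. Kempka and J. Vyb\'\i ral, \emph{Lorentz spaces with variable exponents}, Math. Nachr. 287 (2014), 938--954; arXiv:1210.1738. We use the numbering of the arXiv version.

\bibitem{PS} J. Peetre and G. Sparr, \emph{Interpolation of normed abelian groups}, Ann. Mat. Pura Appl. 92 (1972), 217--262.

\bibitem{SYY} J. Sun, D. Yang and W. Yuan, \emph{Weak Hardy spaces associated with ball quasi-Banach function spaces on spaces of homogeneous type: decompositions, real interpolation, and Calder\'on--Zygmund operators}, arXiv:2201.09264.

\bibitem{U} A. Ullah, \emph{Real interpolation for adapted sequence spaces with variable exponents}, arXiv:2607.10776.

\bibitem{WYYZ} S. Wang, D. Yang, W. Yuan and Y. Zhang, \emph{Weak Hardy-type spaces associated with ball quasi-Banach function spaces II: Littlewood--Paley characterizations and real interpolation}, arXiv:1906.03653.

\end{thebibliography}

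\end{document}
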